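\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clly}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newenvironment{pf}{\par\noindent\underline{\em Proof:}\ }{\par\nopagebreak\hfill Q.E.D.\par\medskip}
\newcommand{\hd}[1]{\par\medskip\noindent\underline{\bf #1}\ }
\newcommand{\ket}[1]{|#1\rangle\!\rangle}
\newcommand{\bra}[1]{\langle\!\langle #1|}
\newcommand{\bk}[2]{\langle\!\langle #1|#2\rangle\!\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Rr}{\mathcal R}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\begin{center}
{\LARGE\bf Generalized fixed-point algebras of actions on crossed products, without freeness or properness.}
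\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\em\noindent\underline{Abstract:} Two commuting actions on a locally compact space, together with a unitary cocycle $u$, give an action of each group on the crossed product by the other. Abadie proved that the two generalized fixed-point algebras are strong-Morita equivalent when the original actions are free and proper. We replace both hypotheses by weaker ones involving $u$. The new conditions are necessary and sufficient for the canonical bimodule to be defined and to be an equivalence bimodule. They hold, for instance, for any two commuting flows on a compact metric space in a positive magnetic field. The resulting algebras include the quantum Heisenberg manifolds, and we compute their K-groups.\par}

\bigskip
\noindent\underline{\large\bf Introduction.}
Let $\lambda$ and $\sigma$ be commuting actions of locally compact groups $G$ and $H$ on a C*-algebra $A$. Let $u$ be a strictly continuous map from $G\times H$ to the central unitary multipliers of $A$ such that
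\[u(xy,h)=u(x,h)\lambda_x(u(y,h)),\qquad u(x,hk)=u(x,h)\sigma_h(u(x,k)).\]
Then $H$ acts on $A\times_\lambda G$, and $G$ acts on $A\times_\sigma H$, by
\[(\gamma^{\sigma,u}_h\Phi)(x)=u(x,h)\sigma_h(\Phi(x)),\qquad
(\gamma^{\lambda,u^*}_x\Psi)(h)=u(x,h)^*\lambda_x(\Psi(h)).\]
Abadie (\cite[Theorem 2.11]{ab}) showed that if $A=C_0(M)$ and both actions on $M$ are free and proper, then the generalized fixed-point algebras $D^{\sigma,u}$ and $D^{\lambda,u^*}$ of these two actions are strong-Morita equivalent.

For $u=1$ this is the symmetric imprimitivity theorem of Green and Rieffel (\cite{rfsit}). Among its extensions, the closest to this work are those of an Huef, Raeburn and Williams (\cite{hrw}), for actions that are proper and saturated in the sense of \cite{rfpa}, and of Buss and Echterhoff (\cite[Theorem 5.14]{be}), for saturated weakly proper actions. Both require properness and saturation of $\lambda$ and $\sigma$ themselves. For a proper action on a space, saturation is the same as freeness (\cite{mr}).

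Our starting point is that the cocycle can supply both properties. One instance is well known: when $u$ is the scalar pairing of an abelian group with its dual, one is in the setting of Landstad duality and Rieffel deformation (\cite{ka}, \cite{bm}; see also \cite{be2}). We determine when this happens for general groups and for cocycles that vary over $M$. Properness of $\sigma$ is replaced by a condition on the integrals $\int_G\phi(x)u(x,h)^*dx$ as $h\to\infty$, which we call {\em $u$-properness}. Freeness is replaced by {\em $u$-freeness}: each stabilizer $H_m$ is abelian, and the image of Haar measure under the map $x\mapsto u(x,\cdot)(m)$, from $G$ to $\widehat{H_m}$, locally dominates Haar measure.

In Section 1 the algebra $A$ is arbitrary. We construct $D^{\sigma,u}$, $D^{\lambda,u^*}$ and a Hilbert bimodule $X$ between them under the new properness condition, and we show that $X$ is an equivalence bimodule if and only if $\gamma^{\sigma,u}$ and $\gamma^{\lambda,u^*}$ are both saturated.

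In Section 2 we take $A=C_0(M)$ and prove the main result, Theorem \ref{main}: $\gamma^{\sigma,u}$ is proper exactly when $\sigma$ is $u$-proper, and is then saturated exactly when $\sigma$ is $u$-free. Abadie's theorem is the case of proper actions with trivial stabilizers. For actions that are not proper we assume second countability.

In Section 3 we give a geometric test for both conditions and apply it to commuting flows on compact spaces, where neither action is ever proper. The quantum Heisenberg manifolds are a special case.

Throughout, actions are strongly continuous, ideals are closed and two-sided, $\M(A)$ is the multiplier algebra of $A$, and $dh$ is a left Haar measure with modular function $\Delta_H$. Crossed products are reduced. For $u$-proper actions on spaces they agree with the full ones used in \cite{ab}, by Proposition \ref{amen}.

\section{Proper actions on crossed products.}

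We first recall the extension of Rieffel's proper actions due to Exel and Meyer (\cite{ex}, \cite{me}). We then give a condition on $\sigma$ and $u$ that makes $\gamma^{\sigma,u}$ proper, and compare the two fixed-point algebras in Proposition \ref{abstract}.

\hd{Notation.} Let $\gamma$ be an action of $H$ on a C*-algebra $C$, and let $U_h\in\M(C\times_\gamma H)$ be the canonical unitaries. Put $d'h=\Delta_H(h)^{-1/2}dh$ and $[\Phi]=\int\Phi(h)U_h\,d'h$ for $\Phi\in C_c(H,C)$. Then $[\Phi][\Psi]=[\Phi*\Psi]$ for the usual convolution, and $[\Phi]^*=[\Phi^*]$, where $\Phi^*(h)=\gamma_h(\Phi(h^{-1}))^*$. We represent $C\times_\gamma H$ faithfully on the Hilbert $C$-module $L^2(H,C)$ by
\[(cf)(s)=\gamma_s(c)f(s),\qquad (U_hf)(s)=\Delta_H(h)^{1/2}f(sh).\]

A continuous function $k:H\to C$ is the {\em symbol} of $T\in C\times_\gamma H$ if there is a net $\Phi_i\in C_c(H,C)$ with $[\Phi_i]\to T$ in norm and $\Phi_i\to k$ uniformly on compact sets. In that case
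\begin{equation}\label{form}
\langle f,Tg\rangle=\iint f(s)^*\gamma_s(k(s^{-1}t))g(t)\,ds\,dt\qquad(f,g\in C_c(H,C)),
\end{equation}
so $T$ and $k$ determine each other.

\begin{rk}\label{symb}
By definition, the set of pairs $(T,k)$ is closed for norm convergence in $T$ and locally uniform convergence in $k$. Also, a linear operation on functions carries symbols to symbols if it preserves compact supports, is continuous for locally uniform convergence, and is bounded for the crossed product norms. This applies to equivariant homomorphisms, and to multiplication by $c\in C$, by $U_h$, or by $[\Phi]$.
\end{rk}

We call $\gamma$ {\em proper} with respect to a dense subspace $\Rr\subset C$ if, for all $E,F\in\Rr$, the function $h\mapsto E^*\gamma_h(F)$ is the symbol of an element $\bk EF$. This is the relative continuity of \cite{me}. It holds for proper actions in the sense of \cite{rfpa}, where these functions are integrable for $d'h$.

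Put $\ket Ef=\int\gamma_t(E)f(t)\,dt$ for $f\in C_c(H,C)$. By (\ref{form}),
\[(\ket Ef)^*(\ket Fg)=\langle f,\bk EFg\rangle\qquad(E,F\in\Rr).\]
The elements $\ket Fg$ span a dense subspace of $C$. Hence $\ket E$ extends to an adjointable map $L^2(H,C)\to C$, whose adjoint $\bra E$ satisfies $\bra E\circ\ket F=\bk EF$. From the definition,
\begin{equation}\label{rules}
\ket Ec=\ket{Ec},\quad \ket EU_h=\Delta_H(h)^{-1/2}\ket{\gamma_{h^{-1}}E},\quad
\ket E\bra F=\int_H\gamma_h(EF^*)\,dh.
\end{equation}
The last integral is the strict limit of $\int\omega(h)\gamma_h(EF^*)\,dh$ as $\omega\in C_c(H)$ tends to $1$ boundedly and locally uniformly.

The closed span $\F$ of $\ket\Rr(C\times_\gamma H)$ is a Hilbert $C\times_\gamma H$-module containing $\ket\Rr$. The {\em generalized fixed-point algebra} is the closed span of $\F\F^*$ in $\M(C)$, and is isomorphic to $\mathcal K(\F)$. It is strong-Morita equivalent to the ideal generated by $\bk\Rr\Rr$. The action is {\em saturated} if this ideal is all of $C\times_\gamma H$.

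\hd{Assumptions and notation.} From now on $A,\lambda,\sigma,u$ are as in the Introduction. We write $C_G=A\times_\lambda G$ and $C_H=A\times_\sigma H$, with canonical unitaries $V_x$ and $U_h$, and $V(\phi)=\int\phi(x)V_x\,d'x$ for $\phi\in C_c(G)$. Every definition and statement about $(\sigma,u)$ has a counterpart for $(\lambda,u^*)$.

The group $H$ acts on $\mathcal E=L^2(G,A)$ by $(w_h\xi)(y)=u(y,h)^*\sigma_h(\xi(y))$, and
\[\langle w_h\xi,w_h\eta\rangle=\sigma_h\langle\xi,\eta\rangle,\qquad w_haw_h^{-1}=\sigma_h(a),\qquad w_hV_xw_h^{-1}=u(x,h)V_x.\]
So the action $\gamma^{\sigma,u}$ of \cite[Proposition 1.2]{ab} is defined on the reduced crossed product $C_G$, where it is conjugation by $w$. The next statement is a reduced form of \cite[Proposition 1.3]{ab}.

\begin{prop}\label{flip}
There is an isomorphism $C_G\times_{\gamma^{\sigma,u}}H\cong C_H\times_{\gamma^{\lambda,u^*}}G$ that matches the canonical copies of $a$, $V_x$ and $U_h$.
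\end{prop}
\begin{pf}
Both algebras act faithfully on $L^2(G\times H,A)$ through their iterated regular representations, with $(a\xi)(y,s)=\lambda_y\sigma_s(a)\xi(y,s)$. Omitting the factors $\Delta_G(x)^{1/2}$ and $\Delta_H(h)^{1/2}$, the unitaries act in the first case by
\[(V_x\xi)(y,s)=\lambda_y(u(x,s))\xi(yx,s),\qquad (U_h\xi)(y,s)=\xi(y,sh),\]
and in the second by
\[(V_x\xi)(y,s)=\xi(yx,s),\qquad (U_h\xi)(y,s)=\sigma_s(u(y,h))^*\xi(y,sh).\]
By the cocycle identities, multiplication by $u(y,s)$ intertwines the two.
\end{pf}

We denote this algebra by $B$. In $\M(B)$ we have $U_hV_x=u(x,h)V_xU_h$.

\begin{lemma}\label{flipsymb}
Let $\Psi\in C_c(G,C_H)$, and suppose that each $\Psi(z)$ has symbol $k(z,\cdot)$, where $k:G\times H\to A$ is continuous. Then $\int\Psi(z)V_z\,d'z$, viewed in $C_G\times_{\gamma^{\sigma,u}}H$, has symbol $h\mapsto\int k(z,h)u(z,h)V_z\,d'z$.
\end{lemma}
\begin{pf}
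If $k(z,h)=\eta(z)\Phi(h)$ with $\eta\in C_c(G)$ and $\Phi\in C_c(H,A)$, this is the commutation relation above. In general, fix a compact set $L\subset H$. The map $z\mapsto(\Psi(z),k(z,\cdot)|_L)$ into $C_H\oplus C(L,A)$ is continuous and compactly supported, and its values are limits of pairs $([\Phi],\Phi|_L)$. By a partition of unity, it is a uniform limit of finite sums of maps of the first kind, with supports in a fixed compact set. This gives the required approximation, in norm and uniformly on $L$.
\end{pf}

For $\phi\in C_c(G)$ and $a,b\in A$ set
\[k^\phi_{a,b}(h)=\int_G\phi(x)\,u(x,h)^*\,a^*\sigma_h(b)\,dx.\]
When this function is a symbol, $T^\phi_{a,b}$ denotes the corresponding element of $C_H$.

\begin{df}\label{uproper}
Let $R$ be a dense $\lambda$-invariant subspace of $A$. The action $\sigma$ is {\em $u$-proper} with respect to $R$ if, for all $a,b\in R$ and $\phi\in C_c(G)$,

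i) $k^\phi_{a,b}$ is a symbol;

ii) $z\mapsto T^\phi_{a,\lambda_zb}$ is norm continuous on $G$.

\noindent In that case $J_\sigma$ denotes the ideal of $C_H$ generated by the elements $T^\phi_{a,b}$.
\end{df}

\begin{lemma}\label{dom}
Let $0\le\phi_0\in C_c(G)$, and suppose that $k^{\phi_0}_{a,a}$ and $k^{\phi_0}_{b,b}$ are symbols.

i) $T^{\phi_0}_{a,a}\ge0$. If $|\phi|\le\epsilon\phi_0$ and $k^\phi_{a,b}$ is a symbol, then
$\|T^\phi_{a,b}\|\le\epsilon\|T^{\phi_0}_{a,a}\|^{1/2}\|T^{\phi_0}_{b,b}\|^{1/2}$.

ii) If the $k^{\phi_i}_{a,a}$ are symbols and $|\phi_i-\phi|\le\epsilon_i\phi_0$ with $\epsilon_i\to0$, then $k^\phi_{a,a}$ is a symbol.
\end{lemma}
\begin{pf}
Since $\sigma_s(u(x,s^{-1}t))=u(x,s)^*u(x,t)$, formula (\ref{form}) becomes
\begin{equation}\label{pos}
\langle f,T^\phi_{a,b}g\rangle=\int\phi(x)Z_{a,f}(x)^*Z_{b,g}(x)\,dx,\quad\mbox{where } Z_{b,g}(x)=\int u(x,t)^*\sigma_t(b)g(t)\,dt.
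\end{equation}
This and the Cauchy--Schwarz inequality give i). In ii), the net $T^{\phi_i}_{a,a}$ is Cauchy by i), and its symbols converge uniformly to $k^\phi_{a,a}$.
\end{pf}

Let $\Rr_\sigma$ be the span of $\{V(\phi)a:\phi\in C_c(G),\ a\in R\}$. It is dense in $C_G$.

\begin{prop}\label{ideal}
If $\sigma$ is $u$-proper, then $\gamma^{\sigma,u}$ is proper with respect to $\Rr_\sigma$. The ideal $J_\sigma$ is $\gamma^{\lambda,u^*}$-invariant, and the ideal $I_\sigma$ of $B$ generated by $\bk{\Rr_\sigma}{\Rr_\sigma}$ is $J_\sigma\times G$. In particular, $\gamma^{\sigma,u}$ is saturated if and only if $J_\sigma=C_H$.
\end{prop}
\begin{pf}
Comparing symbols, we get
\[\gamma^{\lambda,u^*}_z(T^\phi_{a,b})=T^{\phi(z^{-1}\cdot)}_{\lambda_za,\lambda_zb}.\]
So $J_\sigma$ is invariant. By Lemma \ref{dom}, it also follows that $\|T^{\phi}_{\lambda_zb,\lambda_zb}\|$ is bounded for $z$ in a compact set. For $\Theta\in C_c(G\times G)$ and $a,b\in R$ put
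\[S^\Theta_{a,b}=\int T^{\Theta(\cdot,z)}_{a,\lambda_zb}\,V_z\,d'z.\]
By Lemma \ref{dom} and condition ii), the coefficient of $V_z$ is a function in $C_c(G,J_\sigma)$, and $S^\Theta_{a,b}\in J_\sigma\times G$ depends continuously on $\Theta$ for the inductive limit topology.

Let $E=V(\phi)^*a$, $F=V(\psi)b$ and $\Theta(x,z)=\phi(x)\psi(x^{-1}z)$. We have $V_xu(y,h)V_y=u(x,h)^*u(xy,h)V_{xy}$, and $d'x\,d'y=dx\,d'z$ for $z=xy$. Therefore
\begin{align*}
E^*\gamma^{\sigma,u}_h(F)&=\iint\phi(x)\psi(y)\,a^*V_xu(y,h)V_y\sigma_h(b)\,d'x\,d'y\\
&=\int k^{\Theta(\cdot,z)}_{a,\lambda_zb}(h)\,u(z,h)V_z\,d'z.
\end{align*}
By Lemma \ref{flipsymb}, this is the symbol of $S^\Theta_{a,b}$. So $\gamma^{\sigma,u}$ is proper, and $I_\sigma\subset J_\sigma\times G$.

Functions $\Theta$ of this special form span a dense subspace of $C_c(G\times G)$, so $S^\Theta_{a,b}\in I_\sigma$ for every $\Theta$. Take $\Theta(x,z)=\phi(x)\eta(z)$, with $\eta$ running through an approximate identity. Then $S^\Theta_{a,b}\to T^\phi_{a,b}$ strictly in $\M(B)$, so $T^\phi_{a,b}B\subset I_\sigma$. Hence $J_\sigma\times G\subset I_\sigma$. The last assertion holds because the surjection $B\to(C_H/J_\sigma)\times G$ vanishes on $J_\sigma\times G$.
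\end{pf}

We denote by $\F_\sigma$ the Hilbert $B$-module, and by $D^{\sigma,u}$ the generalized fixed-point algebra, obtained from $\Rr_\sigma$. Suppose that $\lambda$ is also $u^*$-proper, with respect to a possibly different subspace of $A$. Then
\[X=\F_\sigma\otimes_B\F_\lambda^*=\mathcal K(\F_\lambda,\F_\sigma)\]
is a Hilbert $D^{\sigma,u}$--$D^{\lambda,u^*}$ bimodule. This tensor product construction goes back to \cite{cmw}, and is the one used in \cite{hrw} and \cite{be}.

\begin{prop}\label{abstract}
Let $\sigma$ be $u$-proper and $\lambda$ be $u^*$-proper. Then $X$ is full over $D^{\lambda,u^*}$ if and only if $J_\sigma=C_H$, and it is full over $D^{\sigma,u}$ if and only if $J_\lambda=C_G$.
\end{prop}
\begin{pf}
The closed span of $X^*X$ is the ideal of $\mathcal K(\F_\lambda)$ that corresponds to the ideal $I_\lambda\cap I_\sigma$ of $I_\lambda$ under the Rieffel correspondence. So $X$ is full over $D^{\lambda,u^*}$ if and only if $I_\lambda\subset I_\sigma$. This holds if $J_\sigma=C_H$, since then $I_\sigma=B$.

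Conversely, suppose that $I_\lambda\subset I_\sigma$, and let $q:C_H\to C_H/J_\sigma$ be the quotient map. By Proposition \ref{ideal}, $q\times G$ vanishes on $I_\sigma$, hence on $\bk EE$ for every $E\in\Rr_\lambda$. So the symbol $x\mapsto q(E^*\gamma^{\lambda,u^*}_x(E))$ is zero. At $x=1_G$ this gives $q(E)=0$. Since $\Rr_\lambda$ is dense in $C_H$, we get $J_\sigma=C_H$. The other statement is symmetric.
\end{pf}

\begin{rk}
For $u=1$ we have $T^\phi_{a,b}=(\int\phi)\bk ab$. Definition \ref{uproper} then asks that $\sigma$ be proper, with the continuity assumed in \cite[Section 2]{hrw}, and $J_\sigma=C_H$ means that $\sigma$ is saturated. So saturation of both actions, which is a hypothesis in \cite{hrw} and \cite{be}, is also necessary for $X$ to be an equivalence bimodule.
\end{rk}

\section{The equivalence for actions on a space.}

We now express properness and saturation of $\gamma^{\sigma,u}$ in terms of the space and the cocycle. The main difficulty is saturation, because the orbit space of $\sigma$ need not be Hausdorff, or even $T_0$. We get around this by showing that $u$-properness forces $\sigma$ to be amenable, so that $J_\sigma$ can be tested on representations induced from stabilizers.

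\hd{Assumptions and notation.} In this section $A=C_0(M)$ for a locally compact Hausdorff space $M$, and $R=C_c(M)$. We write $xm$ and $hm$ for the actions on $M$, so that $(\sigma_hf)(m)=f(h^{-1}m)$. The function $u(x,h)(m)$ is jointly continuous. Properness of $\gamma^{\sigma,u}$ always refers to $\Rr_\sigma$.

\begin{prop}\label{proper}
The following conditions are equivalent.

a) $\sigma$ is $u$-proper.

b) $\gamma^{\sigma,u}$ is proper.

c) $k^\phi_{f,f}$ is a symbol for all $f\in C_c(M)$ and $\phi\in C_c(G)$.

\noindent They hold if $\sigma$ is a proper action on $M$, and in that case $D^{\sigma,u}$ is the algebra defined in \cite[Proposition 2.1]{ab}.
\end{prop}
\begin{pf}
Proposition \ref{ideal} shows that a) implies b). Assume c). Polarization gives condition i) of Definition \ref{uproper}. For $z$ in a compact set we have $T^\phi_{f,\lambda_zg}=T^\phi_{f,g_0}\lambda_z(g)$, where $g_0\in C_c(M)$ equals $1$ on a large enough compact set. This gives condition ii), and hence a).

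Assume b). For $\xi\in\mathcal E$ and $k\in C(H,C_G)$ put $k_\xi(h)=\langle\xi,k(h)w_h\xi\rangle\in A$. If $k$ has compact support, then (\ref{form}) gives
\[\langle f_1,[k_\xi]f_2\rangle=\langle\tilde f_1,([k]\otimes1)\tilde f_2\rangle,\qquad \tilde f_j(s)=(w_s\xi)f_j(s),\]
where the second inner product is that of $L^2(H,C_G)\otimes_{C_G}\mathcal E=L^2(H,\mathcal E)$. Thus $\|[k_\xi]\|\le\|\xi\|^2\|[k]\|$, and $k\mapsto k_\xi$ preserves symbols. It follows that $h\mapsto\langle E\xi,w_hE\xi\rangle$ is a symbol for every $E\in\Rr_\sigma$.

Take $\xi=\psi\otimes f$ with $\psi\in C_c(G)$ and $f\in C_c(M)$. Take $E=V(\eta)g_0$, where $\lambda_y(g_0)f=f$ for $y\in\supp\psi$. Then $E\xi=\psi_\eta\otimes f$, with $\psi_\eta(y)=\int\eta(x)\psi(yx)\,dx$, and the symbol just found is $k^{|\psi_\eta|^2}_{f,f}$. As $\eta$ runs through an approximate identity, $\psi_\eta\to\psi$ uniformly, with supports in a fixed compact set. Moreover, on any given compact set some function $|\psi_\eta|^2$ is at least $1$. By Lemma \ref{dom} ii), $k^{|\psi|^2}_{f,f}$ is a symbol, and c) follows by linearity.

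Finally, let $\sigma$ be proper. Then $k^\phi_{f,f}$ has compact support, so c) holds. For $E,F\in C_c(M\times G)$ the function $h\mapsto E^*\gamma^{\sigma,u}_h(F)$ lies in $C_c(M\times G\times H)$, and it depends continuously on $E$ and $F$ for the inductive limit topology. Since $\Rr_\sigma$ is dense in $C_c(M\times G)$ for that topology, $\ket{\Rr_\sigma}$ and $\ket{C_c(M\times G)}$ have the same closure. By (\ref{rules}) this closure is a $B$-module, so it is $\F_\sigma$. Hence $D^{\sigma,u}$ is the closed span of the integrals $\int\gamma^{\sigma,u}_h(EF^*)\,dh$ with $E,F\in C_c(M\times G)$, as in \cite{ab}.
\end{pf}

Recall that $\sigma$ is {\em amenable} if and only if the constant $1$ is a limit, uniformly on compact sets, of functions of positive type in $C_c(M\times H)$. The full and reduced crossed products then agree (\cite[Proposition 2.5 and Theorem 3.4]{ad}). Restricting these functions to $\{m\}\times H_m$ shows that every stabilizer $H_m$ is amenable.

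\begin{prop}\label{amen}
If $\sigma$ is $u$-proper, then it is amenable. If in addition $G$ is discrete or $u=1$, then $\sigma$ is proper.
\end{prop}
\begin{pf}
We regularize as in \cite[Lemma 2.4]{ad}. Let $0\le\zeta\in C_c(H)$ have integral $1$, and put $\zeta_h(t)=\zeta(h^{-1}t)$. If $T\in C_H$ has symbol $k$, let
\[\tilde k(h)=\iint\zeta(s)\zeta(t)\,\sigma_s(k(s^{-1}ht))\,ds\,dt.\]
By (\ref{form}), $\sigma_h(\tilde k(h^{-1}h'))=\langle\zeta_h,T\zeta_{h'}\rangle$ at each point of $M$. So $\|\tilde k\|_\infty\le\|\zeta\|_2^2\|T\|$, and $\tilde k$ is of positive type if $T\ge0$. A positive $T$ is a norm limit of elements $[\Phi^**\Phi]$ with $\Phi\in C_c(M\times H)$. Hence $\tilde k$ is then a uniform limit of functions of positive type in $C_c(M\times H)$.

Apply this to $k=k^\phi_{f,f}$, with $\phi\ge0$ and $\int\phi=1$. Let the supports of $\phi$ and $\zeta$ shrink to the identities, and let $f$ equal $1$ on larger and larger compact sets. Then $\tilde k\to1$ uniformly on compact sets, so $\sigma$ is amenable.

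If $G$ is discrete or $u=1$, we can choose $\phi$ so that $k(h)=\bar f\sigma_h(f)$. Then $\tilde k(h)=\bar g\sigma_h(g)$, where $g=\int\zeta(s)\sigma_s(f)\,ds$ can be made equal to $1$ on any given compact set. Since $\tilde k$ vanishes at infinity, $\sigma$ is proper.
\end{pf}

By the second cocycle identity,
\[\chi_m(x)(s)=u(x,s)(m)\qquad(s\in H_m)\]
defines a character $\chi_m(x)$ of $H_m$, which depends continuously on $x\in G$. The map $\chi_m$ is in general not a homomorphism. Below, $|\cdot|$ denotes Haar measure.

\begin{df}
The action $\sigma$ is {\em $u$-free} if, for every $m\in M$, the group $H_m$ is abelian and every $\tau\in\widehat{H_m}$ has the following property: there are a neighborhood $W$ of $\tau$, a compact set $L\subset G$ and $\epsilon>0$ such that
\begin{equation}\label{free}
|L\cap\chi_m^{-1}(\Omega)|\ge\epsilon|\Omega|\quad\mbox{for all Borel sets }\Omega\subset W.
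\end{equation}
\end{df}

Free actions are $u$-free. If $H_m$ is compact and abelian, then $\widehat{H_m}$ is discrete and the sets $\chi_m^{-1}(\tau)$ are open, so the condition at $m$ just says that $\chi_m$ is onto.

\hd{Notation.} We use Green's description of induced representations (\cite[Section 4.3 and Chapter 5]{wi}). Let $\sigma$ be amenable and fix $m\in M$. For $\xi\in C_c(M\times H)$, the map
\[\Phi\longmapsto(\xi^**\Phi*\xi)|_{\{m\}\times H_m}\]
extends to a bounded positive map $P_\xi:C_H\to C^*(H_m)$. The usual factor $(\Delta_H/\Delta_{H_m})^{1/2}$ is absorbed by our use of $d'h$ on both groups. If $\tau$ is a unitary representation of $H_m$, then the space of the induced representation $\Ind(m,\tau)$ of $C_H$ is the closed span of vectors $\xi\otimes v$, and
\begin{equation}\label{ind}
\langle\xi\otimes v,\Ind(m,\tau)(T)\,\xi\otimes v\rangle=\langle v,\tau(P_\xi T)v\rangle.
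\end{equation}

\begin{lemma}\label{stab}
Let $\sigma$ be $u$-proper, let $m\in M$, and let $\tau$ be an irreducible representation of $H_m$.

i) If $\Ind(m,\tau)$ does not vanish on $J_\sigma$, then $\tau$ is a character.

ii) If $H_m$ is abelian, then $\Ind(m,\tau)$ is non-zero on $J_\sigma$ if and only if (\ref{free}) holds for some neighborhood $W$ of $\tau$ and some $L$ and $\epsilon$.
\end{lemma}
\begin{pf}
The ideal $J_\sigma$ is generated by the positive elements $T^\phi_{f,f}$ with $\phi\ge0$. By (\ref{ind}), $\Ind(m,\tau)$ is non-zero on $J_\sigma$ if and only if $\tau(t)\neq0$ for some $t=P_\xi(T^\phi_{f,f})$. We compute the symbol of $t$.

Put $c_x(f,g)(h)=u(x,h)^*\bar f\sigma_h(g)$, so that $k^\phi_{f,g}=\int\phi(x)c_x(f,g)\,dx$. The second cocycle identity gives $c_x(f,g)^*=c_x(g,f)$ and
\[c_x(f,g)*\xi=c_x(f,g_x),\quad\mbox{where } g_x=\int_Hu(x,s)^*\sigma_s(g\,\xi(s^{-1}))\,ds.\]
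Hence $\xi^**c_x(f,f)*\xi=c_x(f_x,f_x)$. By Remark \ref{symb}, $t$ has symbol
\begin{equation}\label{kappa}
\kappa(s)=\int_G r(x)\,\overline{\chi_m(x)(s)}\,dx,\quad\mbox{where } r(x)=\phi(x)|f_x(m)|^2.
\end{equation}
Note that $0\le r\in C_c(G)$. We can make $r\ge1$ on any given compact set $L$. Indeed, if $f(m)=1$ and $\xi(s^{-1})=\zeta(s)f$, then $f_x(m)\to1$ uniformly on $L$ as $\zeta$ runs through an approximate identity.

i) If $n$ is a commutator in $H_m$, then $\kappa(n^{-1}s)=\kappa(s)$ and $\Delta_{H_m}(n)=1$, so $U_nt=t$. Thus $\tau(t)\ne0$ implies that the commutator subgroup fixes a non-zero vector. This subgroup is normal and $\tau$ is irreducible, so $\tau$ is trivial on it.

ii) Let $\pi$ be the image of the measure $r(x)dx$ under $\chi_m$. Let $\hat t\in C_0(\widehat{H_m})$ be the Gelfand transform of $t$, and let $d\omega$ be the dual Haar measure. We claim that
\[\pi=\hat t\,d\omega.\]
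Let $p=q^**q$ with $q\in C_c(H_m)$, so that $\hat p$ is integrable. For $\Phi\in C_c(H_m)$, Fourier inversion gives $(p*\Phi)(s)=\int\hat p(\omega)\hat\Phi(\omega)\overline{\omega(s)}\,d\omega$. Passing to the limit, and then using (\ref{kappa}), we get
\[\int\hat p(\omega)\hat t(\omega)\overline{\omega(s)}\,d\omega=(p*\kappa)(s)=\int\hat p(\omega)\overline{\omega(s)}\,d\pi(\omega).\]
So the finite measures $\hat p\,\hat t\,d\omega$ and $\hat p\,\pi$ are equal. Since $\hat p$ can be chosen non-zero on any given compact set, the claim follows.

If $\hat t(\tau)\ne0$, then $\hat t\ge\epsilon>0$ on a neighborhood $W$ of $\tau$. For $\Omega\subset W$ this gives
\[\epsilon|\Omega|\le\pi(\Omega)\le\|r\|_\infty\,|\supp r\cap\chi_m^{-1}(\Omega)|,\]
which is (\ref{free}). Conversely, assume (\ref{free}), and choose $t$ with $r\ge1$ on $L$. Then $\int_\Omega\hat t\,d\omega\ge\epsilon|\Omega|$ for all Borel sets $\Omega\subset W$. By continuity, $\hat t(\tau)\ge\epsilon$.
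\end{pf}

\begin{prop}\label{sat}
Let $\sigma$ be $u$-proper. Assume that $M$ and $H$ are second countable, or that $\sigma$ is proper. Then $J_\sigma=C_H$ if and only if $\sigma$ is $u$-free.
\end{prop}
\begin{pf}
Suppose that $J_\sigma=C_H$. Then no $\Ind(m,\tau)$ vanishes on $J_\sigma$. By Lemma \ref{stab} i), all irreducible representations of $H_m$ are characters, so $H_m$ is abelian. By Lemma \ref{stab} ii), $\sigma$ is $u$-free.

For the converse we use that every primitive ideal of $C_H$ is the kernel of some $\Ind(m,\tau)$ with $\tau$ irreducible. Ionescu and Williams (\cite{iw}), extending the theorem of Gootman, Rosenberg and Sauvageot, proved that every primitive ideal of the C*-algebra of an amenable, second countable, locally compact Hausdorff groupoid with a Haar system is induced from a primitive ideal of an isotropy group. By Proposition \ref{amen}, this covers the second countable case. If $\sigma$ is proper, then $C_0(M/H)$ acts non-degenerately by central multipliers of $C_H$. An irreducible representation therefore factors through the crossed product of a closed orbit $Hm\cong H/H_m$, and Mackey's imprimitivity theorem applies.

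If $\sigma$ is $u$-free, Lemma \ref{stab} ii) now shows that $J_\sigma$ lies in no primitive ideal. So $J_\sigma=C_H$.
\end{pf}

Putting these results together gives the main theorem.

\begin{thm}\label{main}
Let $\lambda$ and $\sigma$ be commuting actions of locally compact groups $G$ and $H$ on a locally compact Hausdorff space $M$, and let $u$ be a cocycle as in the Introduction. Assume that $M$, $G$ and $H$ are second countable, or that both actions are proper.

i) The action $\gamma^{\sigma,u}$ is proper if and only if $\sigma$ is $u$-proper. It is then saturated if and only if $\sigma$ is $u$-free. The same holds for $(\lambda,u^*)$.

ii) Let $\sigma$ be $u$-proper and $\lambda$ be $u^*$-proper. Then $X$ is full over $D^{\lambda,u^*}$ if and only if $\sigma$ is $u$-free, and it is full over $D^{\sigma,u}$ if and only if $\lambda$ is $u^*$-free.

\noindent In particular, if $\sigma$ is $u$-proper and $u$-free, and $\lambda$ is $u^*$-proper and $u^*$-free, then $D^{\sigma,u}$, $D^{\lambda,u^*}$ and $B$ are strong-Morita equivalent.
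\end{thm}
\begin{pf}
Part i) follows from Propositions \ref{proper}, \ref{ideal} and \ref{sat}. Part ii) follows from Propositions \ref{abstract} and \ref{sat}.
\end{pf}

\begin{clly}\label{propercase}
Let $\lambda$ and $\sigma$ be proper. Then $X$ is an equivalence bimodule between Abadie's algebras $D^{\sigma,u}$ and $D^{\lambda,u^*}$ if and only if, for every $m\in M$, the stabilizers $G_m$ and $H_m$ are abelian and the maps
\[G\to\widehat{H_m},\ \ x\mapsto u(x,\cdot)(m),\qquad\quad H\to\widehat{G_m},\ \ h\mapsto u(\cdot,h)(m)\]
are onto.
\end{clly}
\begin{pf}
The stabilizers are compact, so this follows from Proposition \ref{proper} and Theorem \ref{main}.
\end{pf}

For example, let $\lambda$ be a proper action of $\Z$, and let $u(n,z)=z^n$. The corollary applies to every circle action $\sigma$ commuting with $\lambda$, even one with fixed points. The equivalence also passes to non-commutative coefficients.

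\begin{clly}
Assume the hypotheses of the last sentence of Theorem \ref{main}. Let $A'$ be any C*-algebra with commuting actions of $G$ and $H$. Let $j:C_0(M)\to\M(A')$ be a non-degenerate equivariant homomorphism such that $u'=j(u)$ takes central values. Then the actions on $A'$ are $u'$-proper and $u'^*$-proper with respect to the span of $j(C_c(M))A'$, and the two generalized fixed-point algebras are strong-Morita equivalent.
\end{clly}
\begin{pf}
The map $j$ induces a non-degenerate homomorphism $j:C_H\to\M(A'\times H)$. By Remark \ref{symb},
\[T^\phi_{j(f)a,\,j(g)b}=a^*j(T^\phi_{f,g})\,b\qquad(a,b\in A'),\]
which gives both conditions of Definition \ref{uproper}. Let $J'$ be the ideal generated by these elements. Letting $a=b$ run through an approximate identity shows that $j(T^\phi_{f,g})(A'\times H)\subset J'$. Hence $j(J_\sigma)(A'\times H)\subset J'$. Since $J_\sigma=C_H$, we get $J'=A'\times H$. The same argument works for $G$, and Proposition \ref{abstract} applies.
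\end{pf}

\begin{rk}
For non-compact stabilizers, surjectivity of $\chi_m$ cannot replace (\ref{free}). Let $M=G=H=\R$, let $\lambda$ be translation, let $\sigma$ be trivial, and put $u(x,h)(m)=\exp(ih(m^{1/3}-(m-x)^{1/3}))$. Each $\chi_m$ is a homeomorphism of $\R$. It sends $\phi(x)dx$ to the measure with density
\[3(m^{1/3}-\tau)^2\,\phi(m-(m^{1/3}-\tau)^3).\]
After multiplication by $|f(m)|^2$, this function lies in $C_c(M\times\widehat H)\subset C_H$, so $\sigma$ is $u$-proper by Fej\'er's theorem. But the density vanishes at $\tau=m^{1/3}$, so $\sigma$ is not $u$-free.
\end{rk}

\begin{rk}
The necessity in Theorem \ref{main} ii) concerns the bimodule $X$. The two algebras may be equivalent for other reasons, as when $M$ is a point, $G=H$ is finite and $u=1$.
\end{rk}

\section{Applications to flows and quantum Heisenberg manifolds.}

For a Lie group $G$, we show that properness of $H$ on $M$ can be traded for properness on the larger space $M\times\g^*$. We then treat pairs of commuting flows, and locate the quantum Heisenberg manifolds among the resulting algebras.

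\hd{Assumptions and notation.} Let $G$ be a Lie group of dimension $d$, with Lie algebra $\g$. Assume that $u(x,h)(m)$ is smooth in $x$, and that all its $x$-derivatives are jointly continuous. Define $\theta(h,m)\in\g^*$ by
\[i\,\theta(h,m)(Y)=\frac{d}{dt}\Big|_{t=0}u(\exp tY,h)(m).\]
Then $\theta(hk,m)=\theta(h,m)+\theta(k,h^{-1}m)$. So $H$ acts on $M\times\g^*$ by
\[h(m,p)=(hm,\ p+\theta(h,hm)).\]

\begin{prop}\label{lie}
Suppose that

a) $H$ acts properly on $M\times\g^*$;

b) for each compact set $K\subset M$ and each left invariant differential operator $P$ on $G$ there is a constant $c$ such that
\[\big|P_x\theta(h,x^{-1}m)|_{x=1_G}\big|\le c\,(1+|\theta(h,m)|)\quad\mbox{whenever }m,h^{-1}m\in K.\]
Then $\sigma$ is $u$-proper. It is $u$-free if and only if every $H_m$ is abelian and every $\chi_m$ is onto. Condition b) follows from a) if $(M\times\g^*)/H$ is compact.
\end{prop}
\begin{pf}
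By Proposition \ref{proper} and Lemma \ref{dom} ii), it suffices for $u$-properness to show that $k=k^\phi_{f,f}$ is a symbol for real $\phi\in C_c^\infty(G)$. Put $K=(\supp\phi)^{-1}\supp f$.

Fix $h$ and $m$ with $m,h^{-1}m\in\supp f$. Let $Y_1,\dots,Y_d$ be a basis of left invariant vector fields, and put $v(x)=\overline{u(x,h)(m)}$ and $\theta_j(x)=\theta(h,x^{-1}m)(Y_j)$. The first cocycle identity gives $Y_jv=-i\theta_jv$. So $v$ is fixed by the operator
\[\Big(1+\sum\theta_j^2\Big)^{-1}\Big(1+i\sum\theta_jY_j\Big).\]
By b), the coefficients of this operator and each of their derivatives are bounded on $\supp\phi$ by a multiple of $(1+|\theta(h,x^{-1}m)|)^{-1}$, uniformly in $h$ and $m$. Integrating by parts $d+1$ times, we get
\begin{equation}\label{decay}
|k(h)(m)|\le c\int_{\supp\phi}1_K(h^{-1}x^{-1}m)\,(1+|\theta(h,x^{-1}m)|)^{-d-1}dx.
\end{equation}

For $n\in K$ and a unit cube $Q\subset\g^*$, consider the set of those $h$ with $h^{-1}n\in K$ and $\theta(h,n)\in Q$. If $h_0$ and $h$ belong to it, then
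\[\theta(h_0^{-1}h,h_0^{-1}n)=\theta(h,n)-\theta(h_0,n)\in Q-Q.\]
By a), $h_0^{-1}h$ lies in a compact set independent of $n$ and $Q$. So these sets have uniformly bounded Haar measure. Also by a), $|\theta(h,n)|\to\infty$ as $h\to\infty$, uniformly for $n,h^{-1}n\in K$. Summing over a tiling of $\g^*$ by unit cubes, we obtain from (\ref{decay}) that
\[\sup_m\int_{H\setminus L}|k(h)(m)|\,dh\to0\]
as the compact set $L$ increases to $H$.

For $\Phi=\Phi^*\in C_c(H,A)$, the Schur test applied to (\ref{form}) gives $\|[\Phi]\|\le\sup_m\int|\Phi(h)(m)|\,dh$. Now $k=k^*$. So the elements $[\omega k]$ form a Cauchy net when $\omega\in C_c(H)$ is symmetric, $0\le\omega\le1$, and $\omega=1$ on increasing compact sets. Thus $k$ is a symbol.

Next, (\ref{free}) forces $\tau$ to lie in the compact set $\chi_m(L)$, so $u$-freeness implies that $\chi_m$ is onto. Conversely, let $H_m$ be abelian. By a), $\theta(\cdot,m):H_m\to\g^*$ is a proper homomorphism. So its kernel is compact, and the quotient is a closed subgroup $\Lambda\cong\R^a\times\Z^b$ of $\g^*$. Hence $\widehat{H_m}$ is a Lie group with open subgroup $\widehat\Lambda$. The map $\chi_m$ is smooth near $1_G$, and its derivative at $1_G$ is the restriction map $\g\to\mathrm{Hom}(\Lambda,\R)$, which is onto. Since $H_{x^{-1}m}=H_m$ and $\chi_m(xy)=\chi_m(x)\chi_{x^{-1}m}(y)$, the map $\chi_m$ is a submersion everywhere. A submersion is locally a coordinate projection, so (\ref{free}) holds at every point of its image.

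Finally, assume a), and let $(M\times\g^*)/H$ be compact. The function $\alpha(h,m)=P_x\theta(h,x^{-1}m)|_{x=1_G}$ is continuous and satisfies the same cocycle identity as $\theta$. Choose $\eta\in C_c(M\times\g^*)$ with $\int\eta(s^{-1}(m,p))\,ds=1$ for all $(m,p)$, and put
\[F(m,p)=\int_H\eta(s^{-1}(m,p))\,\alpha(s,m)\,ds.\]
Then $\alpha(h,m)=F(m,p)-F(h^{-1}(m,p))$ for all $p$. So $F(m,p+q)-F(m,p)$ is $H$-invariant in $(m,p)$, and therefore bounded for $|q|\le1$. It follows that $|F(m,p)|\le c(1+|p|)$ for $m\in K$. Since $\alpha(h,m)=F(m,0)-F(h^{-1}m,-\theta(h,m))$, condition b) holds.
\end{pf}

\hd{Assumptions.} Now let $\lambda$ and $\sigma$ be any two commuting flows on a compact metrizable space $M$, so that $G=H=\R$. Let $\beta\in C(M)$ be a real function such that $(s,t)\mapsto\lambda_s\sigma_t(\beta)$ is smooth, and put
\[u(x,h)=\exp\Big(i\int_0^x\!\!\int_0^h\lambda_s\sigma_t(\beta)\,dt\,ds\Big).\]
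This is the cocycle of the magnetic field $\beta$ (compare \cite{blm}). An action of $\R$ on a unital C*-algebra is never proper, so $\lambda$ and $\sigma$ do not satisfy the hypotheses of \cite{ab}, \cite{hrw} or \cite{be}.

\begin{prop}\label{flows}
i) If $\int\beta\,d\rho\ne0$ for every $\sigma$-invariant probability measure $\rho$, then $\sigma$ is $u$-proper and $u$-free.

ii) If $\int\beta\,d\rho=0$ for some ergodic $\sigma$-invariant probability measure $\rho$, then $\sigma$ is not $u$-proper.

\noindent In particular, a uniquely ergodic flow $\sigma$ is $u$-proper if and only if $\beta$ has non-zero mean.
\end{prop}
\begin{pf}
Here $\theta(h,m)=\int_0^h\beta(\sigma_{-t}m)\,dt$, and each of its derivatives along $\lambda$ is $O(|h|)$.

i) The means of $\beta$ form a compact interval not containing $0$. Say they are all at least $2\epsilon>0$; the negative case is the same. Weak limits of averages over longer and longer orbit segments are invariant measures. So $\theta(h,m)/h\ge\epsilon$ for all $m$, once $|h|$ is large. This gives a) and b) of Proposition \ref{lie}.

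If $H_m=p\Z$ with $p>0$, then $\theta(p,\lambda_{-s}m)\ge2\epsilon p$ for all $s$, because each periodic orbit carries an invariant measure. So $\chi_m(x)(p)=\exp(i\int_0^x\theta(p,\lambda_{-s}m)\,ds)$ takes every value in the circle. If $H_m=\R$, then $\chi_m(x)=\int_0^x\beta(\lambda_{-s}m)\,ds\in\widehat\R$, and the integrand is at least $2\epsilon$. In both cases $\chi_m$ is onto.

ii) By Birkhoff's theorem there is a point $m$ with $\sup_{0\le t\le l}|\theta(t,m)|=o(l)$ as $l\to\infty$. Fix $N>0$. For $|x|\le N/l$ and $0\le t\le l$ we have
\[\Big|\int_0^x\theta(t,\lambda_{-s}m)\,ds\Big|\le\frac Nl\,o(l)+\frac{cN^2}{l}.\]
So $u(x,t)(m)\to1$ uniformly on this rectangle. Let $\phi\ge0$ equal $1$ near $0$. Let $g\in C_c(\R)$ be supported in $[0,l]$, with $0\le g\le1$ and $\int g\ge l/2$. For large $l$ we have $|Z_{1,g}(x)(m)|\ge l/4$ when $|x|\le N/l$. If $k^\phi_{1,1}$ were a symbol, (\ref{pos}) would give
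\[l\,\|T^\phi_{1,1}\|\ge\langle g,T^\phi_{1,1}g\rangle(m)\ge\frac{2N}{l}\cdot\frac{l^2}{16}.\]
Then $\|T^\phi_{1,1}\|\ge N/8$ for every $N$, which is impossible.
\end{pf}

\begin{thm}\label{kth}
Suppose that $\beta$ has non-zero mean for every probability measure that is invariant under one of the two flows; for instance, suppose that $\beta>0$. Then $D^{\sigma,u}$ and $D^{\lambda,u^*}$ are strong-Morita equivalent, and
\[K_i(D^{\sigma,u})\cong K_i(D^{\lambda,u^*})\cong K^i(M),\qquad i=0,1.\]
\end{thm}
\begin{pf}
By Proposition \ref{flows} and Theorem \ref{main}, both algebras are strong-Morita equivalent to $B=(C(M)\times\R)\times\R$. Apply Connes' Thom isomorphism $K_i(C\times\R)\cong K_{1-i}(C)$ (\cite{co}) twice.
\end{pf}

\hd{Notation.} Let $\T=\R/\Z$ and $e(t)=\exp(2\pi it)$. For a positive integer $c$, the Heisenberg manifold $M_c$ is the quotient of $\R\times\T\times\T$ by the map $(a,b,z)\mapsto(a+1,b,z+cb)$. For $\mu,\nu\in\R$ it carries the commuting flows
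\[\lambda_x(a,b,z)=(a+2\mu x,\ b+2\nu x,\ z+2c\nu x(a+\mu x)),\qquad\sigma_h(a,b,z)=(a,b,z+h).\]
Rieffel's quantum Heisenberg manifold $D^c_{\mu\nu}$ (\cite{rfhm}, \cite[Remark 3.1]{ab}) is the closure in $\M(C_0(\R\times\T)\times_\lambda\Z)$ of the algebra of finitely supported sequences $\Phi_p\in C_b(\R\times\T)$ satisfying
\begin{equation}\label{qhm}
e(cp(b-p\nu))\,\Phi_p(a+1,b)=\Phi_p(a,b).
\end{equation}

\begin{prop}
For these flows and the constant field $\beta=2\pi$, the algebra $D^{\sigma,u}$ is isomorphic to $D^c_{\mu\nu}$.
\end{prop}
\begin{pf}
Here $u(x,h)=e(xh)$. Let $A_p\subset C(M_c)$ consist of the functions of the form $f(a,b)e(pz)$. The action $\gamma^{\sigma,u}$ preserves $V(C_c(\R))$, and $1\in R$. So, by (\ref{rules}), $D^{\sigma,u}$ is the closed span of the integrals $\int\gamma_h^{\sigma,u}(\Psi)\,dh$, where $\Psi=V(\phi)\Psi_0V(\psi)^*$ and $\Psi_0\in C_c(\R,A_p)$ for some $p\in\Z$.

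Such a $\Psi$ lies in $C_c(\R,A_p)$, and $(\gamma^{\sigma,u}_h\Psi)(x)=e((x-p)h)\Psi(x)$. Using the cut-offs $\omega(h)=\max(0,1-|h|/n)$, Fej\'er's theorem shows that the integral is $\Psi(p)V_p$. The values $\Psi(p)$ are dense in $A_p$. Hence $D^{\sigma,u}$ is the closure of $\sum_pA_pV_p$.

On $\R\times\T\times\T$ put
\[v_p=e\big(pz-c\nu p^2a+\tfrac23c\mu\nu p^3\big).\]
Substitution shows that $v_p\lambda_p(v_q)=v_{p+q}$, and that $\Phi_pv_p\in A_p$ if and only if (\ref{qhm}) holds. So $\Phi\mapsto\sum_p\Phi_pv_pV_p$ is a *-isomorphism between dense graded subalgebras of $D^c_{\mu\nu}$ and $D^{\sigma,u}$. In both algebras the grading comes from a circle action, namely the restriction of the dual action. The isomorphism thus intertwines faithful conditional expectations onto $C(\T^2)$, and so it is isometric.
\end{pf}

\begin{rk}
Letting $\beta$ be any positive smooth function on $M_c$ gives quantum Heisenberg manifolds with a variable field. By Theorem \ref{kth}, each of them is strong-Morita equivalent to the algebra obtained by exchanging the two flows. By the same theorem and the computation of $K^i(M_c)$ in \cite[Theorem 3.4]{ab}, they all have $K_0\cong\Z^3\oplus\Z_c$ and $K_1\cong\Z^3$.
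\end{rk}

\begin{thebibliography}{BLM}

\bibitem[Ab]{ab} B. Abadie, {\em Generalized fixed-point algebras of certain actions on crossed products}, Pacific J. Math. 171 (1995), 1--21. Numbering as in arXiv:funct-an/9301005.

\bibitem[AD]{ad} C. Anantharaman-Delaroche, {\em Amenability and exactness for dynamical systems and their C*-algebras}, Trans. Amer. Math. Soc. 354 (2002). Numbering as in arXiv:math/0005014.

\bibitem[BLM]{blm} F. Belmonte, M. Lein and M. M\u antoiu, {\em Magnetic twisted actions on general abelian C*-algebras}, arXiv:1006.3221.

\bibitem[BM]{bm} I. Belti\c t\u a and M. M\u antoiu, {\em Rieffel deformation and twisted crossed products}, arXiv:1208.6548.

\bibitem[BE1]{be} A. Buss and S. Echterhoff, {\em Imprimitivity theorems for weakly proper actions of locally compact groups}, Ergodic Theory Dynam. Systems 35 (2015); arXiv:1305.5100.

\bibitem[BE2]{be2} A. Buss and S. Echterhoff, {\em Rieffel proper actions}, J. Operator Theory 75 (2016); arXiv:1409.3977.

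\bibitem[Co]{co} A. Connes, {\em An analogue of the Thom isomorphism for crossed products of a C*-algebra by an action of $\R$}, Adv. Math. 39 (1981), 31--55.

\bibitem[CMW]{cmw} R. Curto, P. Muhly and D. Williams, {\em Cross products of strongly Morita equivalent C*-algebras}, Proc. Amer. Math. Soc. 90 (1984), 528--530.

\bibitem[Ex]{ex} R. Exel, {\em Morita--Rieffel equivalence and spectral theory for integrable automorphism groups of C*-algebras}, J. Funct. Anal. 172 (2000), 404--465.

\bibitem[HRW]{hrw} A. an Huef, I. Raeburn and D. Williams, {\em A symmetric imprimitivity theorem for commuting proper actions}, Canad. J. Math. 57 (2005); arXiv:math/0202046.

\bibitem[IW]{iw} M. Ionescu and D. Williams, {\em The generalized Effros--Hahn conjecture for groupoids}, Indiana Univ. Math. J. 58 (2009), 2489--2508.

\bibitem[Ka]{ka} P. Kasprzak, {\em Rieffel deformation via crossed products}, J. Funct. Anal. 257 (2009); arXiv:math/0606333.

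\bibitem[MR]{mr} D. Marelli and I. Raeburn, {\em Proper actions which are not saturated}, Proc. Amer. Math. Soc. 137 (2009), 2273--2283.

\bibitem[Me]{me} R. Meyer, {\em Generalized fixed point algebras and square-integrable group actions}, J. Funct. Anal. 186 (2001); arXiv:math/0011076.

\bibitem[Rf1]{rfsit} M. Rieffel, {\em Applications of strong Morita equivalence to transformation group C*-algebras}, Proc. Sympos. Pure Math. 38, Part 1 (1982), 299--310.

\bibitem[Rf2]{rfhm} M. Rieffel, {\em Deformation quantization of Heisenberg manifolds}, Comm. Math. Phys. 122 (1989), 531--562.

\bibitem[Rf3]{rfpa} M. Rieffel, {\em Proper actions of groups on C*-algebras}, in Mappings of Operator Algebras, Progr. Math. 84, Birkh\"auser, 1990, 141--182.

\bibitem[Wi]{wi} D. Williams, {\em Crossed Products of C*-Algebras}, Math. Surveys Monogr. 134, Amer. Math. Soc., 2007.

\end{thebibliography}

\end{document}
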